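\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\H{\mathbb{H}}
\def\D{\mathbb{D}}
\def\G{\mathbb{G}}
\def\BRT{Bollob\'as--Riordan--Tutte }

\begin{document}

\title{The Jones polynomial and ribbon graphs, without surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasbach, Futer, Kalfagianni, Lin and Stoltzfus proved that the Kauffman bracket of a connected link diagram is a specialization of the \BRT polynomial of its all-$A$ ribbon graph.

We derive their theorem directly from the definitions. A parity observation shows that the rule for following a state circle is the permutation that defines the faces of a spanning subgraph. One line of algebra then finishes the proof. No surface, duality theorem or signed graph is needed.
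\end{abstract}

\maketitle

\section{Introduction}

An oriented ribbon graph is a graph in which the half-edges at each vertex are cyclically ordered. Bollob\'as and Riordan \cite{BR01,BR02} attached to it a three-variable extension of the Tutte polynomial. Dasbach, Futer, Kalfagianni, Lin and Stoltzfus \cite[Theorem 5.4]{DFKLS} showed that this polynomial, for a ribbon graph read off from a link diagram, specializes to the Kauffman bracket and so determines the Jones polynomial. Their theorem extends Thistlethwaite's result on alternating links \cite{Th} to all links. Chmutov and Pak \cite{CP} had earlier related the same polynomial to links in thickened surfaces.

The proof in \cite{DFKLS} is an induction with three cases. The shortest later arguments known to us instead compare two sums term by term, one over Kauffman states and one over spanning subgraphs. Their key step is that a state has as many circles as the corresponding subgraph has faces, and they take this step on a surface. Chmutov and Voltz \cite{CV} build a surface from disks and signed, possibly twisted bands on the Seifert state, and trace its boundary. Chmutov \cite{Ch} extends their formula to an arbitrary state, which includes the theorem of \cite{DFKLS}. Moffatt \cite{Mo} obtains the theorem by comparing boundary components with those of the thickened signed Tait graph. For the all-$A$ ribbon graph, the key step is stated explicitly by Champanerkar, Kofman and Stoltzfus \cite[Lemma 1]{CKS}, who deduce it from the duality of two graphs on the Turaev surface.

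The ribbon graph of \cite{DFKLS}, however, is defined by permutations. A proof through a surface must construct the surface, check that it realizes those permutations, and then compare curves on it with the state circles. We replace these three steps by a single observation in the plane: the orientation that defines the ribbon graph survives every change of splicing. State circles are then cycles of a permutation, and this permutation is the one that defines faces. The whole proof consists of Lemma \ref{lem:circles} and the computation (\ref{eq:term}).

The term-by-term comparison and the statement of Lemma \ref{lem:circles} belong to the papers just cited; our simplification lies in the proof of that lemma. Its tools are also familiar. Orientations that alternate in and out around each crossing are classical (see \cite{Tr}). The face permutation is used in \cite[Proposition 1]{CKS} to follow the boundary of a one-face subgraph on the band surface. Omelchenko \cite{Om} counts state circles by an unoriented permutation model, in which each circle appears twice.

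Sections \ref{sec:ribbon} and \ref{sec:diagram} contain the definitions and the lemma, and Section \ref{sec:BRT} proves the theorem. There we define the polynomial by its usual subgraph sum. Since \cite{DFKLS} defines it by a recursion, Section \ref{sec:recursion} verifies the known equivalence of the two definitions, so that no step rests on a quoted theorem.

\section{Ribbon Graphs}\label{sec:ribbon}

Permutations are composed from right to left.

\begin{df}
An \emph{oriented ribbon graph} $\D$ is a finite graph, with loops and multiple edges allowed, together with a cyclic order of the half-edges at each vertex. The permutation $\sigma_0$ sends a half-edge to the next one at its vertex, and $\sigma_1$ exchanges the two halves of each edge. The \emph{faces} of $\D$ are the cycles of $\sigma_0\sigma_1$, together with one face for each isolated vertex.
\end{df}

In \cite{DFKLS} the faces are the orbits of $\sigma_2=(\sigma_0\sigma_1)^{-1}$, which are the same sets. A \emph{spanning subgraph} $\H\subset\D$ has all the vertices of $\D$, some of its edges, and the induced cyclic orders.

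We write $v,e,f,k$ for the numbers of vertices, edges, faces and connected components of a ribbon graph. Its \emph{nullity} and \emph{genus} are defined by $n=e-v+k$ and $2g=2k-v+e-f$. Equivalently,
\begin{equation}\label{eq:counts}
k-n=v-e, \qquad\qquad k+n-2g=f.
\end{equation}

\section{From Kauffman states to spanning subgraphs}\label{sec:diagram}

Let $P$ be a connected link diagram in the plane. A \emph{state} $s$ chooses the $A$-splicing or the $B$-splicing at each crossing. It turns $P$ into a family of disjoint circles, whose number we denote by $|s|$.

Start with the all-$A$ state, and record each crossing by a short arc joining the two strands that replace it. Orient a circle counterclockwise if an even number of other circles enclose it, and clockwise otherwise.

\begin{df}[\cite{DFKLS}]
The \emph{all-$A$ ribbon graph} $\D$ of $P$ has these circles as vertices and these arcs as edges. Its half-edges are the endpoints of the arcs, ordered along each circle by the orientation.
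\end{df}

The graph $\D$ is connected because $P$ is. For a spanning subgraph $\H\subset\D$, let $s_\H$ be the state that chooses $B$ exactly at the edges of $\H$. Every state arises from exactly one $\H$.

\begin{lem}\label{lem:circles}
For every spanning subgraph $\H\subset\D$, we have $|s_\H|=f(\H)$.
\end{lem}

\begin{proof}
Shade the points that lie inside an odd number of all-$A$ circles. By the orientation rule, every circle has the shading on its left. The interior of an arc is entirely shaded or entirely unshaded, so the arc lies to the left of both of its strands or to the right of both. Thus, if we draw the arc horizontally, one strand runs up and the other runs down. The $B$-splicing joins the two upper ends and the two lower ends. Hence \emph{it joins the incoming end of each strand to the outgoing end of the other.}

Now let $\sigma_0,\sigma_1$ be the permutations of $\H$. An all-$A$ circle that carries no half-edge of $\H$ is both a circle of $s_\H$ and an isolated vertex of $\H$, so it contributes $1$ to each side. The half-edges of $\H$ cut the other circles into oriented segments. Name each segment by the half-edge at which it ends. In $s_\H$, the segment $b$ is followed by the segment that starts at $\sigma_1(b)$, whose name is $\sigma_0\sigma_1(b)$. So the remaining circles of $s_\H$ are the cycles of $\sigma_0\sigma_1$.
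\end{proof}

\begin{example}\label{ex:trefoil}
The all-$A$ state of one of the standard trefoil diagrams consists of two circles side by side, joined by three arcs. Both circles run counterclockwise, and for $\H=\D$ we get
\[
\sigma_0=(1\,3\,5)(2\,6\,4),\quad \sigma_1=(1\,2)(3\,4)(5\,6),\quad
\sigma_0\sigma_1=(1\,6)(2\,3)(4\,5).
\]
The three cycles are the three circles of the all-$B$ state. If one circle were reversed, $\sigma_0\sigma_1$ would be a single $6$-cycle and the lemma would fail. So the first paragraph of the proof cannot be omitted.
\end{example}

\section{The \BRT polynomial and the Kauffman bracket}\label{sec:BRT}

The \emph{\BRT polynomial} of a connected oriented ribbon graph $\D$ is
\begin{equation}\label{eq:BRT}
C(\D;X,Y,Z)=\sum_{\H\subset\D}(X-1)^{k(\H)-1}\,Y^{n(\H)}Z^{g(\H)},
\end{equation}
where the sum runs over all spanning subgraphs \cite{BR02}.

Put $\delta=-A^2-A^{-2}$. The \emph{Kauffman bracket} \cite{Ka} is defined by $\langle\bigcirc\rangle=1$, $\langle P\sqcup\bigcirc\rangle=\delta\langle P\rangle$ and $\langle P\rangle=A\langle P_A\rangle+A^{-1}\langle P_B\rangle$, where $P_A$ and $P_B$ are the two splicings of one crossing. Let $\D$ be the all-$A$ ribbon graph of $P$. Applying the last rule at all $e(\D)$ crossings, and noting that $s_\H$ has $e(\H)$ splicings of type $B$, we get
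\begin{equation}\label{eq:bracket}
A^{-e(\D)}\langle P\rangle=\sum_{\H\subset\D}A^{-2e(\H)}\,\delta^{|s_\H|-1}.
\end{equation}

\begin{thm}[Dasbach--Futer--Kalfagianni--Lin--Stoltzfus]\label{thm:main}
If $P$ is a connected link diagram with all-$A$ ribbon graph $\D$, then
\[
A^{-e(\D)}\langle P\rangle=A^{2-2v(\D)}\,C(\D;\,-A^4,\,A^{-2}\delta,\,\delta^{-2}).
\]
\end{thm}

\begin{proof}
Let $v,e,f,k,n,g$ be the counts of a spanning subgraph $\H$, so that $v=v(\D)$. Since $-A^4-1=A^2\delta$, the identities (\ref{eq:counts}) show that the term of $\H$ on the right-hand side is
\begin{equation}\label{eq:term}
A^{2-2v}(A^2\delta)^{k-1}(A^{-2}\delta)^{n}\delta^{-2g}
=A^{2(k-n-v)}\delta^{k+n-2g-1}
=A^{-2e}\delta^{f-1}.
\end{equation}
By Lemma \ref{lem:circles}, this is the term of $\H$ in (\ref{eq:bracket}).
\end{proof}

\begin{remark}
Suppose that $P$ represents an oriented link $L$ and has writhe $w$. The Jones polynomial $J_L(t)$ is $(-A)^{-3w}\langle P\rangle$ at $A=t^{-1/4}$, so
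\[
J_L(t)=(-1)^w\,t^{(3w-e(\D)+2v(\D)-2)/4}\;C\Big(\D;\,-t^{-1},\,-1-t,\,\frac{t}{(1+t)^2}\Big).
\]
In Example \ref{ex:trefoil} we have $w=3$ and $C=X+2+3Y+Y^2$, which gives $J_L(t)=t+t^3-t^4$.
\end{remark}

\section{The Recursive Definition}\label{sec:recursion}

This section is needed only if one takes the recursion of \cite{BR01,DFKLS}, rather than (\ref{eq:BRT}), as the definition of $C$. The result is due to Bollob\'as and Riordan. We treat deletion and contraction as multiplication by a transposition, as Cori and Hetyei do in \cite{CH}.

Let $\varepsilon=\{a,b\}$ be an edge joining two distinct vertices with cyclic orders $(a\,U)$ and $(b\,W)$, where the words $U$ and $W$ may be empty. The contraction $\D/\varepsilon$ replaces these two vertices by one, with cyclic order $(W\,U)$. The deletion $\D-\varepsilon$ erases $a$ and $b$.

\begin{prop}
On connected oriented ribbon graphs, the sum \textup{(\ref{eq:BRT})} is the unique function that satisfies
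\[
C(\D)=
\begin{cases}
C(\D-\varepsilon)+C(\D/\varepsilon) & \text{if $\varepsilon$ is neither a bridge nor a loop,}\\
X\,C(\D/\varepsilon) & \text{if $\varepsilon$ is a bridge,}\\
\sum_{\H\subset\D}Y^{n(\H)}Z^{g(\H)} & \text{if $\D$ has one vertex.}
\end{cases}
\]
\end{prop}

\begin{proof}
A connected graph with more than one vertex has an edge that is not a loop, so uniqueness follows by induction on the number of edges. The sum satisfies the third rule because $k(\H)=1$ there.

For the other two rules, note that any permutation $\sigma$ and involution $\tau$ of a finite set give a ribbon graph $\G$. Its edges are the $2$-cycles of $\tau$, and its vertices are the cycles of $\sigma$ with the fixed points of $\tau$ erased. Then \emph{$f(\G)$ is the number of cycles of $\sigma\tau$.} Indeed, starting at a half-edge, the iterates of $\sigma\tau$ cross its edge and then follow $\sigma$ through erased points to the next half-edge. So the cycles that contain a half-edge are faces of $\G$ with erased points inserted, and the other cycles are the isolated vertices.

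Let $\varepsilon=\{a,b\}$ be a non-loop edge of $\D$, and let $\sigma_0$ be the vertex permutation of $\D$. Take a spanning subgraph $\H$ containing $\varepsilon$. Let $\rho=(a\,b)$, and let $\tau$ be the product of the transpositions of the other edges of $\H$. Multiplying $\sigma_0$ on the right by $\rho$ replaces $(a\,U)(b\,W)$ by $(a\,W\,b\,U)$. Hence $\H$, $\H/\varepsilon$ and $\H-\varepsilon$ are given by the pairs
\[
(\sigma_0,\rho\tau),\qquad(\sigma_0\rho,\tau),\qquad(\sigma_0,\tau).
\]
The first two pairs have the same product, so contraction preserves $f$. It also preserves $k$ and $v-e$, and therefore $n$ and $g$. Thus the terms of (\ref{eq:BRT}) that contain $\varepsilon$ add up to $C(\D/\varepsilon)$. If $\varepsilon$ is not a bridge of $\D$, the other terms add up to $C(\D-\varepsilon)$.

If $\varepsilon$ is a bridge of $\D$, then $a$ and $b$ lie at different components of $\H-\varepsilon$, and so in different cycles of $\sigma_0\tau$. These two cycles merge in $\sigma_0\tau\rho=\sigma_0\rho\tau$. Deleting $\varepsilon$ from $\H$ therefore raises $k$ and $f$ by one and lowers $e$ by one, which leaves $n$ and $g$ unchanged. So the other terms add up to $(X-1)\,C(\D/\varepsilon)$, and the total is $X\,C(\D/\varepsilon)$.
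\end{proof}

\end{document}
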